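\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}
\newcommand{\mg}{m_{\tilde g}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Analytic Vacuum Stability Bounds on the Muon $g-2$\\ and the Gluino Mass in Large-$\mu$ Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In extended GMSB models with a large $\mu$ term, vacuum stability and the muon $g-2$ have been combined to limit the gluino mass, using numerical fits of the tunneling rate and scans of selected spectra. We replace both by inequalities. A necessary and a sufficient condition for the longevity of the stau--Higgs vacuum are proved in closed form for arbitrary stau masses. If the staus are not heavier than the smuons and $\tan\beta\lesssim60$, the leading SUSY contribution obeys
\[
10^{9}\,a_\mu\le \frac{(0.57\TeV)^2}{m_Lm_R}+\Big(1+\frac{m_R}{m_L}\Big)\frac{(1.46\TeV)^2}{\mu^2}
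\]
for all positive Bino and Wino masses, where $m_{L,R}$ are the smuon masses. This gives gluino mass limits for whole classes of models. We also show that the stau--Higgs criterion for absolute stability is too weak by a factor which grows linearly with $\mu$.
\end{abstract}

\section{Introduction}

Gauge mediated SUSY breaking (GMSB) explains the flavor universality of the sfermion masses, but its minimal version needs very heavy top squarks to give a $125\GeV$ Higgs boson. Lighter spectra are possible with Higgs--messenger mixing~\cite{Evans} or with vector-like matter~\cite{Vector}. Both extensions raise the Higgsino mass $\mu$. The product $\mu\tan\beta$ then enhances the Bino contribution to the muon $g-2$, and it also deepens a charge-breaking minimum of the stau--Higgs potential.

Endo, Hamaguchi, Iwamoto and Yokozaki~\cite{EHIY} turned this competition into upper limits on the gluino mass. For $a_\mu(\mathrm{SUSY})\ge10.1\times10^{-10}$, they found $1.3$--$2.1\TeV$ in the first model with one to three messengers, and $1.7\TeV$ in the second. Tighter limits were given for an absolutely stable vacuum. Since then the Standard Model prediction has moved, and its difference from experiment is now~\cite{WP}
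\begin{equation}
 \Delta a_\mu=(3.8\pm6.3)\times10^{-10}. \label{eq:WP}
\end{equation}
It is therefore more useful to know the largest $a_\mu(\mathrm{SUSY})$ which the vacuum permits for a given spectrum.

The best existing answers are numerical. The fit used in Ref.~\cite{EHIY} was corrected~\cite{HS}, refined~\cite{Refine,EHKY} and applied again to the vector-like model~\cite{VLHC}. Smuon mass limits were obtained for the Bino contribution~\cite{EHKY,Scans}, most precisely with a one-loop decay rate and decoupled Winos~\cite{CMS}. On the analytic side there are reductions to one field~\cite{OneField} and a general lower bound on the bounce action~\cite{ST}.

In this work we go beyond these results in three respects. First, the critical stau trilinear coupling is enclosed between two closed expressions, valid for all stau masses and Yukawa couplings. For equal masses the lower one is stronger than the criterion of Ref.~\cite{ST}. Second, the sum of all $\tan\beta$-enhanced one-loop contributions to the muon $g-2$ is bounded uniformly in the gaugino masses, so that the gluino limit no longer depends on a particular messenger sector. Third, the absolute stability bound of Ref.~\cite{EHIY} is strengthened parametrically, using the known UFB-3 direction~\cite{UFB}.

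\section{Vacuum Stability Bound}
\label{sec:stability}

We use the large-$\tan\beta$ potential of Ref.~\cite{HS}, on which Ref.~\cite{EHIY} is based. Let $h$, $l$ and $r$ be the real fields $H_u^0$, $\tilde\tau_L$ and $\tilde\tau_R$, and let $X=h^2-v^2$. Then
\begin{align}
 V&=m_L^2l^2+m_R^2r^2-2Thlr+P, \label{eq:V}\\
 P&=\lambda_0X^2+\frac{g^2}{8}(X+l^2)^2+\frac{g'^2}{8}(X-l^2+2r^2)^2+y^2l^2r^2 . \nonumber
\end{align}
Here $m_{L,R}^2$ are the diagonal entries of the stau mass matrix and $T=y\mu>0$. The tau Yukawa coupling is $y=m_\tau\tan\beta/v$, where the threshold correction is absorbed into $\tan\beta$. For numerical values we take $v=174\GeV$, $g^2=0.42$, $g'^2=0.128$ and a radiative quartic coupling $\lambda_0=0.061$, which gives $m_h=125\GeV$. We write
\begin{equation}
 \Sigma=m_L+m_R,\qquad \bar m=\sqrt{m_Lm_R},\qquad u=Tv/\bar m^2 .
\end{equation}
The staus are assumed not to be tachyonic, $u<1$.

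The quartic terms are simple if $(g^2,g'^2)=(6G,2G)$. With $(l,r)=\rho(\cos\theta,\sin\theta)$ and $s=\sin2\theta$, they become
\begin{equation}
 P_G=\lambda X^2+GX\rho^2+\Lambda\rho^4,\qquad \lambda=\lambda_0+G,\qquad \Lambda=G+\frac{y^2-3G}{4}s^2 . \label{eq:PG}
\end{equation}
Since $P$ increases with both gauge couplings, the physical case satisfies $P_{G_-}\le P\le P_{G_+}$, where $G_-=g'^2/2=0.064$ and $G_+=g^2/6=0.070$.

For a Euclidean configuration which tends to the electroweak vacuum, define
\begin{equation}
 K=\int\dd^4x\,[(\partial h)^2+(\partial l)^2+(\partial r)^2],\qquad U=\int\dd^4x\,V .
\end{equation}
The decay rate is governed by the least bounce action $B$~\cite{Coleman}. We use the theorem that $B$ is the infimum of $K^2/(-4U)$ over all configurations with $U<0$. It is due to Ref.~\cite{CGM} for one field and to Ref.~\cite{BL} for several. It applies here because $V$ is a quartic polynomial, is non-negative near the vacuum, and has a non-negative part of degree four. If $V\ge0$ everywhere, $B=\infty$.

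We call the vacuum long-lived if $B\ge B_0$, and take $B_0=400$ as in Ref.~\cite{HS}. By the theorem, this is equivalent to
\begin{equation}
 E\equiv\frac{K^2}{4B_0}+U\ge0\quad\text{for every configuration.} \label{eq:E}
\end{equation}
Since $E$ is linear in $T$, the allowed couplings form an interval with an end point $T_c$. Since $E$ increases with $m_L$ and $m_R$, every necessary condition below stays true when the stau masses are replaced by larger ones.

\subsection{Necessary condition}

Any configuration with $E<0$ proves that the vacuum is short-lived. Take
\begin{equation}
 h-v=\frac{a}{(1+x^2)^3},\qquad \rho=\frac{b}{(1+x^2)^4},\qquad \tan^2\theta=\frac{m_L}{m_R}.
\end{equation}
The unit of length is irrelevant, because $K^2$ and $U$ scale in the same way. For this angle $s=2\bar m/\Sigma$, and the stau mass squared along $\theta$ is $m_\theta^2=\bar m^2-sTv>0$. All integrals follow from
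\begin{equation}
 \int\frac{\dd^4x}{(1+x^2)^q}=\frac{\pi^2}{(q-1)(q-2)},\qquad
 \int\dd^4x\,\big[\partial(1+x^2)^{-q}\big]^2=\frac{4q\pi^2}{4q^2-1}. \label{eq:int}
\end{equation}
Using $P\le P_G$ with $G=G_+$, we find
\begin{equation}
 \frac{E}{\pi^2}\le a^2\Big(\frac{\lambda v^2}{5}+\frac{\lambda va}{14}+Aa^2\Big)
 +b^2\Big(\frac{m_\theta^2}{42}-\frac{sT-2Gv}{90}\,a+Da^2\Big)+Cb^4,
\end{equation}
where $\epsilon=\pi^2/(4B_0)$ and
\begin{equation}
 A=\frac{\lambda}{110}+\Big(\frac{12}{35}\Big)^2\epsilon,\qquad
 C=\frac{\Lambda}{210}+\Big(\frac{16}{63}\Big)^2\epsilon,\qquad
 D=\frac{G}{156}+\frac{128}{735}\,\epsilon .
\end{equation}
For $a>0$ the first bracket is at most $(v\sqrt{\lambda/5}+a\sqrt A)^2$, because $A\ge\lambda/110$ and $2/\sqrt{550}>1/14$. Choosing $\sqrt C\,b^2=a(v\sqrt{\lambda/5}+a\sqrt A)$ gives
\begin{equation}
 \frac{E}{\pi^2b^2}\le\frac{m_\theta^2}{42}-\frac{sT-\chi v}{90}\,a+\frac{42\gamma^2}{90^2}\,a^2,
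\end{equation}
with
\begin{equation}
 \gamma^2=\frac{1350}{7}\big(D+2\sqrt{AC}\big),\qquad \chi=2G+180\sqrt{\lambda C/5}.
\end{equation}
This quadratic must be non-negative for all $a>0$. Hence \emph{a long-lived vacuum requires}
\begin{equation}
 sT\le\chi v+2\gamma\sqrt{\bar m^2-sTv}. \label{eq:nec}
\end{equation}

A linear form is convenient. Suppose $\chi\ge\gamma^2$ and $\bar m\ge\gamma v$. If $sT>\chi v$, squaring (\ref{eq:nec}) gives
\[
 sT\le(\chi-2\gamma^2)v+2\gamma\sqrt{\bar m^2-(\chi-\gamma^2)v^2}\le(\chi-2\gamma^2)v+2\gamma\bar m .
\]
The last bound holds also if $sT\le\chi v$. Therefore $T/\Sigma\le\gamma-(\gamma^2-\chi/2)v/\bar m$.

In this argument $\Lambda$ may be replaced by any larger number. For $y\le0.45$ we can take $\Lambda=0.070$, which gives $(\gamma,\chi)=(0.866,0.928)$. For $y\le0.62$, i.e., $\tan\beta\lesssim60$, we can take $\Lambda=0.1136$, which gives $(0.9006,1.033)$. Thus, for every ratio $m_L/m_R$,
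\begin{equation}
 \frac{T}{\Sigma}\le0.901-\frac{51\GeV}{\bar m}\qquad(y\le0.62,\ \bar m\ge v). \label{eq:simple}
\end{equation}
For $\bar m<v$, the condition $u<1$ already implies $T/\Sigma<1/2$. So $T/\Sigma\le0.901$ holds at all masses.

\subsection{Sufficient condition}

To prove longevity, $E$ must be bounded from below for all configurations. Replacing the fields by their absolute values does not increase $E$, so let $h,l,r\ge0$. For $X\ge0$, Eq.~(\ref{eq:PG}) gives $P\ge\kappa X\rho^2$, where
\begin{equation}
 \kappa=G_-+2\sqrt{(\lambda_0+G_-)\min\{G_-,\,(G_-+y^2)/4\}}.
\end{equation}
Let $\phi=\max(h-v,0)$. Using $\rho^2\ge2lr$ and $2Tvlr\le u(m_L^2l^2+m_R^2r^2)$, we obtain
\begin{equation}
 V\ge(1-u)(m_L^2l^2+m_R^2r^2)+\kappa\phi^2\rho^2-2(T-2\kappa v)\phi lr. \label{eq:Vlow}
\end{equation}
This holds also for $h<v$, where $P$ and $-2T(h-v)lr$ are both non-negative.

Define $I=\int\phi lr$ and $W=\int(m_L^2l^2+m_R^2r^2)$. We may assume $I>0$, since otherwise $U\ge0$. The Cauchy--Schwarz inequality gives
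\begin{equation}
 \Sigma I=\int(m_Ll\cdot\phi r+m_Rr\cdot\phi l)\le\Big(W\int\phi^2\rho^2\Big)^{1/2}. \label{eq:CS}
\end{equation}

Next we bound $I$ by the gradient energy. Let $\|f\|_q$ be the $L^q$ norm on $\mathbb R^4$ and $k_f=\|\partial f\|_2$. Two published inequalities are needed. The sharp Sobolev inequality~\cite{Sobolev} is
\begin{equation}
 \|f\|_4^2\le c\,k_f^2,\qquad c^2=\frac{3}{32\pi^2}.
\end{equation}
The theorem of Del Pino and Dolbeault~\cite{DD}, for dimension four and their exponent $p=4/3$, states that $\|f\|_{8/3}/(k_f^{3/10}\|f\|_{7/3}^{7/10})$ is maximized by $f=(1+x^2)^{-3}$. By (\ref{eq:int}), for $f\ge0$ this means
\begin{equation}
 \Big(\int f^{8/3}\Big)^5\le c'\,k_f^4\Big(\int f^{7/3}\Big)^4,\qquad
 c'=\frac{30^4\,35^2}{42^5\,12^2\,\pi^2}<\frac{27}{512\pi^2}=\Big(\frac{3c}{4}\Big)^2 .
\end{equation}
Since $(\int f^{7/3})^2\le\int f^2\int f^{8/3}$, it follows that
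\begin{equation}
 \|f\|_{8/3}^4\le\tfrac34\,c\,k_f^2\,\|f\|_2^2 .
\end{equation}

Apply H\"older's inequality to $I$ with the exponents $(4,2,4)$, $(4,4,2)$ and $(4,\frac83,\frac83)$. In terms of $p_1=c\,k_\phi k_r\|l\|_2/I$ and $p_2=c\,k_\phi k_l\|r\|_2/I$, the three results are
\[
 p_1\ge1,\qquad p_2\ge1,\qquad p_1p_2\ge4/3 .
\]
The minimum of $m_Lp_1+m_Rp_2$ under these constraints is
\begin{equation}
 m_*=\begin{cases}4\bar m/\sqrt3,& 3/4\le m_L/m_R\le4/3,\\[2pt]
 \max(m_L,m_R)+\frac43\min(m_L,m_R),&\text{otherwise.}\end{cases}
\end{equation}
Consequently,
\begin{equation}
 m_*I\le c\,k_\phi\big(m_L\|l\|_2k_r+m_R\|r\|_2k_l\big)
 \le c\,k_\phi\sqrt{W(k_l^2+k_r^2)}\le\frac c2K\sqrt W . \label{eq:grad}
\end{equation}

Inserting (\ref{eq:Vlow}), (\ref{eq:CS}) and (\ref{eq:grad}) into (\ref{eq:E}), we find
\[
 E\ge(1-u)W+\Big(\kappa\Sigma^2+\frac{m_*^2}{c^2B_0}\Big)\frac{I^2}{W}-2(T-2\kappa v)I .
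\]
The sum of the first two terms is at least twice their geometric mean. Hence \emph{the vacuum of (\ref{eq:V}) is long-lived if}
\begin{equation}
 T\le2\kappa v+\sqrt{\Big(1-\frac{Tv}{\bar m^2}\Big)\Big(\kappa\Sigma^2+\frac{32\pi^2}{3B_0}\,m_*^2\Big)} . \label{eq:suf}
\end{equation}
No shape or path has been assumed for the bounce.

Let $T_-$ and $T_+$ saturate (\ref{eq:suf}) and (\ref{eq:nec}), so that $T_-\le T_c\le T_+$. Table~\ref{tab:T} compares them with the fit in Eq.~(14) of Ref.~\cite{EHKY}. The fit lies inside each interval, and $T_+$ exceeds it by $5$--$7\%$. Unlike a fit, the inequalities need no extrapolation. For example, in the limit $m_L,m_R\gg v$ they give $0.64\le T_c/\Sigma\le0.87$ for every mass ratio and every $y\le0.45$.

\begin{table}[t]
\centering
\begin{tabular}{ccc|ccc}
$m_L$&$m_R$&$y$&$T_-$&fit~\cite{EHKY}&$T_+$\\\hline
500&500&$\to0$&596&666&714\\
500&500&0.41&648&712&750\\
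1000&500&0.41&989&1095&1176\\
1000&1000&$\to0$&1302&1438&1532\\
1000&1000&0.41&1410&1536&1611
\end{tabular}
\caption{Bounds on the critical coupling, with masses and $T$ in GeV. The fit is evaluated at the corresponding soft masses, with the factors $\eta=0.88$ ($y\to0$) and $0.94$ ($y=0.41$) quoted in Ref.~\cite{EHKY}.}
\label{tab:T}
\end{table}

The use of a Sobolev-type estimate is related to the work of Sato and Takimoto~\cite{ST}, who compare $V$ pointwise with a negative quartic potential. With the optimal constant, that criterion is $V+\frac{8\pi^2}{3B_0}[(h-v)^2+\rho^2]^2\ge0$. For $m_L=m_R\gg v$ and $y=0.41$ it fails along $l=r$ once $T/\Sigma>0.716$, whereas (\ref{eq:suf}) reaches $0.765$.

\subsection{Absolute stability}

For $B_0\to\infty$, Eq.~(\ref{eq:suf}) guarantees $V\ge0$. For $m_L=m_R\ge500\GeV$, the stau--Higgs potential is thus absolutely stable up to at least $T/\Sigma=0.38$, however large $\mu$ is. A criterion of this three-field kind was used in Refs.~\cite{EHIY,HS}.

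In GMSB, however, the muon sneutrino $\nu$ is as light as the other left-handed sleptons, and it can cancel the $D$-terms. This is the UFB-3 direction~\cite{UFB}, which has been applied to other mediation schemes in Ref.~\cite{GHR}. We evaluate it keeping the coupling $\lambda_0$ fixed by the Higgs mass. The sneutrino adds $m_\nu^2\nu^2$ to $V$, and $-\nu^2$ inside both $D$-term brackets of $P$. Assume $m_\nu\le m_L$ and $\mu\ge2\sqrt{\lambda_0}\,v=86\GeV$. For $r=l$ and $\nu^2=X+l^2$ both brackets vanish, and
\[
 V\le\lambda_0X^2+m_L^2X+(2m_L^2+m_R^2-2y\mu h)\,l^2+y^2l^4 .
\]
Choose $h=\mu/(2\sqrt{\lambda_0})$ and $yl^2=\sqrt{\lambda_0}\,X+m_L^2/(2\sqrt{\lambda_0})$. The first two terms then sum to at most $y^2l^4$. Using $0\le X\le h^2$,
\[
 V\le l^2\Big[2m_L^2+m_R^2-\frac{y(\mu^2-2m_L^2)}{2\sqrt{\lambda_0}}\Big].
\]
For $\mu^2>2m_L^2$, \emph{absolute stability therefore requires}
\begin{equation}
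 T\le2\sqrt{\lambda_0}\;\frac{(2m_L^2+m_R^2)\,\mu}{\mu^2-2m_L^2}. \label{eq:abs}
\end{equation}

The right-hand side falls as $1/\mu$. For equal masses it is below $0.38\,\Sigma$ when $\mu\ge2.7\,m_L$, and it is five times smaller than this at $\mu=10\,m_L$. The configuration has $h\simeq2\mu$, so $\lambda_0$ is treated as a constant up to that scale. Top quark running lowers $\lambda_0$, which acts in the direction of a stronger bound.

\section{Upper Bound on the Muon $g-2$}
\label{sec:g2}

From now on $m_L$ and $m_R$ denote the diagonal smuon masses. We assume that the diagonal stau masses do not exceed them, as when a universal boundary condition is lowered by the tau Yukawa coupling. By the monotonicity noted after (\ref{eq:E}), the bounds (\ref{eq:simple}) and (\ref{eq:abs}) hold with the smuon masses. The assumption on the sneutrino is then automatic, since $m_\nu^2=m_L^2-m_W^2$. We take $M_1,M_2,\mu>0$ and $y_\mu/y=m_\mu/m_\tau$.\footnote{If the threshold corrections to the two Yukawa couplings differ, the results are multiplied by $(1+\Delta_\tau)/(1+\Delta_\mu)$.}

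In the mass insertion approximation, the $\tan\beta$-enhanced one-loop contributions~\cite{Moroi} can be written as
\begin{equation}
 a_\mu=\frac{m_\mu^2\,Tv}{16\pi^2m_\tau}\Big[g'^2F_B+g^2F_W+g'^2(F_L-2F_R)\Big]. \label{eq:amu}
\end{equation}
With $d_i(M)=tM^2+(1-t)m_i^2$ for $i=L,R$,
\begin{gather*}
 F_B=2M_1\int_0^1\frac{t(1-t)^2\,\dd t}{d_L(M_1)\,d_R(M_1)},\qquad
 F_W=M_2\int_0^1\frac{t^2(3t-1)\,\dd t}{d_L(M_2)\,d_L(\mu)},\\
 F_i=M_1\int_0^1\frac{t^2(1-t)\,\dd t}{d_i(M_1)\,d_i(\mu)} .
\end{gather*}
Here $F_W$ includes the charged and neutral Winos. For a common mass $M$, Eq.~(\ref{eq:amu}) reduces to the familiar $(5g^2+g'^2)m_\mu^2\tan\beta/(192\pi^2M^2)$.

The Bino term is a divided difference. Define $H(z)=2z^2\int_0^1 t(1-t)\,\dd t/(tz^2+1-t)$ and $z_i=M_1/m_i$. Partial fractions give
\begin{equation}
 F_B=\frac{H(z_R)-H(z_L)}{M_1(m_L^2-m_R^2)}
 =\frac{1}{\Sigma\,\bar m^2}\,\frac{H(z_R)-H(z_L)}{z_R-z_L}\le\frac{\max H'}{\Sigma\,\bar m^2}. \label{eq:FB}
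\end{equation}
The factor $1/\Sigma$ cancels the growth of the stability bound with $\Sigma$. This is why the final result is uniform in $m_L/m_R$.

In $F_W$ we drop the negative part, $t<1/3$. In $F_W$ and $F_L$ we then use $d_L(\mu)\ge t\mu^2$, and obtain
\begin{equation}
 F_W\le\frac{\omega(M_2/m_L)}{m_L\mu^2},\qquad F_L\le\frac{H(z_L)/z_L}{2m_L\mu^2},\qquad
 \omega(z)=z\int_{1/3}^1\frac{t(3t-1)\,\dd t}{tz^2+1-t}.
\end{equation}

It remains to maximize three functions of one variable. Substituting $t/(1-t)=e^{2\sigma}$ and $\zeta=ze^\sigma$,
\begin{gather*}
 H'=\int\frac{\dd\sigma}{\cosh^3\sigma}\,\frac{\zeta}{(1+\zeta^2)^2},\qquad
 \frac Hz=\int\frac{\dd\sigma}{2\cosh^3\sigma}\,\frac{\zeta}{1+\zeta^2},\\
 \omega=\int\dd\sigma\,\frac{\max(2e^{2\sigma}-1,0)}{4\cosh^3\sigma}\,\frac{\zeta}{1+\zeta^2}.
\end{gather*}
Each is a convolution of log-concave functions, and hence is log-concave in $\ln z$. The function $H/z$ is invariant under $z\to1/z$, so its maximum is $H(1)=1/3$. With $w=z^2$, the other two are
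\begin{align*}
 H'&=\frac{2z\,[1+4w-5w^2+2w(2+w)\ln w]}{(1-w)^4},\\
 \omega&=z\Big[\frac{2+w}{(1-w)^3}\ln\frac{2+w}{3w}-\frac{2}{(1-w)^2}-\frac{2}{3(1-w)}\Big].
\end{align*}
At $z=0.50,\ 0.515,\ 0.53$ we have $H'=0.40429,\ 0.40445,\ 0.40433$. At $z=0.28,\ 0.30,\ 0.32$ we have $\omega=0.75807,\ 0.75843,\ 0.75723$. A concave function lies below the extensions of its chords, so these values imply $H'<0.405$ and $\omega<0.76$ for all $z$.

Dropping the negative term $-2F_R$, we arrive at
\begin{equation}
 a_\mu\le\frac{m_\mu^2v}{16\pi^2m_\tau}\,\frac T\Sigma
 \Big[\frac{0.405\,g'^2}{m_Lm_R}+\Big(1+\frac{m_R}{m_L}\Big)\frac{0.76\,g^2+g'^2/6}{\mu^2}\Big],
\end{equation}
or numerically
\begin{equation}
 10^9a_\mu\le\frac T\Sigma\Big[\frac{0.359\TeV^2}{m_Lm_R}+\Big(1+\frac{m_R}{m_L}\Big)\frac{2.36\TeV^2}{\mu^2}\Big]. \label{eq:master}
\end{equation}
Any necessary condition of Sec.~\ref{sec:stability} can be inserted for $T/\Sigma$. In particular, for $y\le0.62$ \emph{a long-lived vacuum implies, for all $M_1$ and $M_2$,}
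\begin{equation}
 10^9a_\mu\le\frac{(0.57\TeV)^2}{m_Lm_R}+\Big(1+\frac{m_R}{m_L}\Big)\frac{(1.46\TeV)^2}{\mu^2}. \label{eq:main}
\end{equation}

The inequality (\ref{eq:FB}) is saturated at $m_L=m_R$ and $M_1\simeq0.52\,m_L$. For heavy Higgsinos, the sufficient condition (\ref{eq:suf}) therefore shows how much room is left. Take universal slepton masses of $1\TeV$ and $\mu\to\infty$ at fixed $T$. By Table~\ref{tab:T}, the largest $a_\mu$ permitted by the potential (\ref{eq:V}) lies between $2.3\times10^{-10}$ and $2.8\times10^{-10}$.

Equation~(\ref{eq:main}) also bears on the present data. For $m_R\le m_L$, $\bar m\ge550\GeV$ and $\mu\ge3\TeV$, it gives $a_\mu<15.5\times10^{-10}$. No such spectrum with a long-lived vacuum exceeds the $2\sigma$ upper limit of (\ref{eq:WP}).

\section{Extended GMSB Models}

Consider any class of models in which $\bar m\ge\xi\mg$, $\mu\ge\xi_\mu\mg$ and $m_R/m_L\le R$. Equation~(\ref{eq:main}) gives, for $a_\mu>0$,
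\begin{equation}
 \mg\le\Big(\frac{10^{-9}}{a_\mu}\Big)^{1/2}\Big[\frac{0.57^2}{\xi^2}+(1+R)\frac{1.46^2}{\xi_\mu^2}\Big]^{1/2}\TeV . \label{eq:gluino}
\end{equation}
The messenger scale, the messenger number and the extra Yukawa couplings enter only through these three ratios.

\subsection{GMSB with large $A_t$}

With Higgs--messenger mixing, the Higgsinos are much heavier than the colored superparticles where the Higgs mass is largest. The running also lowers $m_L$ and raises $m_R$~\cite{Evans}. Equation~(\ref{eq:gluino}) applies for either ordering of these masses.

The limits of Ref.~\cite{EHIY} grow with the messenger number, because the sleptons become lighter relative to the gluino. We can show that this growth is bounded. Applying the mean value theorem to the first form of (\ref{eq:FB}) in the variable $1/z$ gives $F_B\le\max(z^2H')/(\Sigma M_1^2)$. The function $z^2H'$ is log-concave in $\ln z$. It equals $0.9963,\ 0.9997,\ 0.9990$ at $z^{-2}=0.025,\ 0.030,\ 0.035$, so it never exceeds $1.01$. From $d_L(M)\ge tM^2$ we also have $F_W\le2/(3M_2\mu^2)$ and $F_L\le1/(2M_1\mu^2)$. Using $T\le0.901\,\Sigma$ in the Bino term and $T\le0.62\,\mu$ in the others,
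\begin{equation}
 10^9a_\mu\le\Big[\frac{0.81}{M_1^2}+\frac{1.21}{M_2\mu}+\frac{0.28}{M_1\mu}\Big]\TeV^2 .
\end{equation}
If $M_1\ge0.15\,\mg$, $M_2\ge0.3\,\mg$ and $\mu\ge\mg$, then $a_\mu\ge10^{-9}$ requires $\mg<6.5\TeV$, whatever the slepton masses are.

The condition (\ref{eq:abs}) is severe in this model. It reads
\begin{equation}
 \tan\beta\le48.4\,\frac{2m_L^2+m_R^2}{\mu^2-2m_L^2}.
\end{equation}
For example, $m_{L,R}\le500\GeV$ and $\mu\ge2.5\TeV$ give $\tan\beta<6.4$. Such spectra have no absolutely stable region at large $\tan\beta$.

\subsection{Models with vector-like matters}

For an illustration we take mass ratios from two published spectra~\cite{Vector}. The GMSB point (A) has $(\mg,m_L,m_R)=(1758,764,353)\GeV$, and the mSUGRA point (C) has $(1130,718,456)\GeV$. The ratios at the heavier points (B) and (D) of that paper differ by less than $6\%$. The value of $\mu$ is not listed there, so we keep $\mu/\mg$ as a parameter. Table~\ref{tab:gluino} shows the limits from (\ref{eq:master}), combined with (\ref{eq:simple}) or (\ref{eq:abs}).

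\begin{table}[t]
\centering
\begin{tabular}{ll|cccc}
\multicolumn{2}{r|}{$\mu/\mg$}&1&1.5&2&3\\\hline
GMSB ratios&long-lived&2.50&2.14&2.00&1.90\\
&absolutely stable&1.98&1.21&0.94&0.71\\\hline
mSUGRA ratios&long-lived&2.11&1.61&1.39&1.22\\
&absolutely stable&2.11&1.22&0.82&0.55
\end{tabular}
\caption{Upper limits on $\mg$ in TeV for $a_\mu\ge10.1\times10^{-10}$, the value used in Ref.~\cite{EHIY}. They hold for all $M_1$, $M_2$ and $y\le0.62$. For absolute stability the stronger of (\ref{eq:simple}) and (\ref{eq:abs}) is used.}
\label{tab:gluino}
\end{table}

For a long-lived vacuum, the limits are higher than the $1.7\TeV$ (GMSB) and $1.1\TeV$ (mSUGRA) of Ref.~\cite{EHIY}. The gain here is in scope, and it does not lower the limits for the particular spectra scanned there. Ours allow arbitrary Bino and Wino masses, and staus as heavy as the smuons. For an absolutely stable vacuum, Ref.~\cite{EHIY} found $1.3\TeV$ and $0.85\TeV$. Despite their wider scope, our limits are lower than these for $\mu/\mg\ge1.5$ and $\mu/\mg\ge2$, respectively, and they keep falling with $\mu/\mg$.

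\section{Conclusion}

We derived the vacuum stability bound on large-$\mu$ models without solving for the bounce or scanning a spectrum. The critical stau trilinear coupling lies between the closed expressions (\ref{eq:nec}) and (\ref{eq:suf}). The necessary condition leads to the bound (\ref{eq:main}) on the muon $g-2$ for arbitrary gaugino masses, and to the gluino limit (\ref{eq:gluino}). Absolute stability imposes the much stronger condition (\ref{eq:abs}) when $\mu$ is large. Since (\ref{eq:WP}) is compatible with zero, all gluino limits are conditional on the assumed value of $a_\mu$.

The inequalities are proved for the renormalizable potential (\ref{eq:V}), the zero-temperature criterion $B\ge B_0$, and the one-loop formula (\ref{eq:amu}). Additional scalar fields cannot weaken the necessary conditions, whereas the sufficient condition refers to the stau--Higgs system alone. Thermal transitions, loop corrections to the decay rate and two-loop corrections to $a_\mu$ are not included. At an individual parameter point, the calculation of Ref.~\cite{CMS} remains more precise.

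\end{document}
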